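\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\preper{\mathrm{PrePer}}
\def\ve{\varepsilon}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\I{\mathcal{I}}

\numberwithin{equation}{section}

\begin{document}

\title{Polynomials with a superlogarithmic excess of rational preperiodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doyle and Hyde proved that a polynomial in $\QQ[x]$ of degree at most $d$ can have $d+\lfloor\log_2 d\rfloor$ rational preperiodic points, and asked whether the maximum is $d+O(\log d)$. We show that it is not. For all large $d$ we construct a polynomial $f_d\in\QQ[x]$ of degree at most $d$ with at least $d+\exp(c\log d/\log\log d)$ rational preperiodic points, where $c>0$ is absolute. In addition, the number of complex preperiodic points shared by $f_d$ and $-f_d$ is finite and at least $(1-o(1))d^3$. The previous lower bounds for this second problem were asymptotic to $d^2$.
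\end{abstract}
\maketitle

\section{Introduction}

For a polynomial $f$ over a field $K$, denote by $f^n$ its $n$th iterate and by $\preper(f,K)$ the set of points of $K$ whose forward orbit under $f$ is finite. The point at infinity is not counted. This paper concerns two extremal problems studied by Doyle and Hyde \cite{DH}. In terms of the degree, how large can $\preper(f,\QQ)$ be? And how large can $\preper(f,\CC)\cap\preper(g,\CC)$ be, if it is finite?

Our main theorem improves the known constructions for both problems by means of a single sequence of polynomials. Put
\[
    G(d):=\exp\Big(\frac{\log d}{2000\log\log d}\Big).
\]
This function grows faster than every power of $\log d$. We have not optimized the constant $2000$.

\begin{thm}\label{thm main}
For every sufficiently large integer $d$ there is a polynomial $f_d\in\QQ[x]$ of degree $d-1$ or $d$ with the following properties.
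\begin{enumerate}
    \item For each integer $0\le i\le G(d)$, the polynomial $f_d+i$ has at least $d+G(d)$ rational preperiodic points.
    \item Any two of these polynomials have only finitely many common complex preperiodic points, and
    \[
        \Big|\bigcap_{0\le i\le G(d)}\preper(f_d+i,\CC)\Big|\ge\Big(1-\frac1{G(d)}\Big)d^2.
    \]
    \item The polynomials $f_d$ and $-f_d$ satisfy
    \[
        \Big(1-\frac1{G(d)}\Big)d^3\le\big|\preper(f_d,\CC)\cap\preper(-f_d,\CC)\big|<\infty.
    \]
\end{enumerate}
There is also a polynomial in $\QQ[x]$ of the same degree with at least $d+G(d)$ rational \emph{periodic} points.
\end{thm}

\begin{remark}
The main theorem of Doyle and Hyde \cite[Thm.~1.3]{DH} gives, for every $d\ge2$, a polynomial $f$ with $2\le\deg f\le d$ and at least $d+\lfloor\log_2d\rfloor$ rational preperiodic points, whose translates $f+i$ with $0\le i\le\log_2d$ share at least $(d-1)\deg f+1$ preperiodic points. Parts (1) and (2) replace $\log_2 d$ by $G(d)$, at the price of a lower order term in (2) and of requiring $d$ to be very large. Part (3) has no counterpart there.
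\end{remark}

As in \cite{DH}, for $d\ge 2$ set
\[
    B_d:=\sup_f|\preper(f,\QQ)|,\qquad C_d:=\sup_{f,g}|\preper(f,\CC)\cap\preper(g,\CC)|.
\]
Here all polynomials have degree between $2$ and $d$. In the first supremum $f\in\QQ[x]$, and in the second $f,g\in\CC[x]$ have different sets of preperiodic points.

Morton and Silverman \cite{MS} conjectured that $B_d$ is finite. This is open for every $d$, although Looper \cite{looper} deduced it from a generalization of the $abc$ conjecture. The finiteness of $C_d$ was conjectured by DeMarco, Krieger, and Ye \cite{DKY} and was recently proved by Gong and Yap \cite{GY}.

In the other direction, interpolation gives $B_d\ge d+1$. A theorem of Cohen, Shpilka, and Tal \cite{CST} implies that $B_d\ge d+\lfloor\ve\log_2d\rfloor$ for each fixed $\ve<1$ and all large $d$. Doyle and Hyde \cite[Cor.~1.4]{DH} proved that
\[
    B_d\ge d+\max(6,\lfloor\log_2d\rfloor)\quad\text{and}\quad C_d\ge d^2+4d+1
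\]
for all $d\ge2$, and that $C_d\ge d^2+d\lfloor\log_2(d/4)\rfloor+1$ for infinitely many $d$. Since then, Kim, Krieger, Postolache, and Szeto \cite{KKPS} have adapted the explicit polynomials of \cite{DH} to H\'enon maps, and Hutz \cite{hutz1,hutz2} has searched for and catalogued extreme examples of small degree. To our knowledge the bounds of \cite{DH} have remained the best known as $d\to\infty$. Theorem \ref{thm main} and an explicit construction (Theorem \ref{thm explicit}) give the following.

\begin{cor}\label{cor bounds}\
\begin{enumerate}
    \item $B_d\ge d+G(d)$ for all sufficiently large $d$.
    \item $C_d\ge d^3+3d^2+1$ for odd $d\ge3$, and $C_d\ge d^3-3d+3$ for even $d\ge4$.
\end{enumerate}
\end{cor}

Doyle and Hyde \cite[Question~1.5]{DH} asked for the order of growth of $B_d$, and specifically whether $B_d=d+O(\log d)$. Corollary \ref{cor bounds}(1) answers the specific question in the negative, and it excludes $B_d=d+O((\log d)^N)$ for every $N$. We do not determine the order of growth. We prove no upper bounds, and we have not been able to replace $G(d)$ by a positive power of $d$.

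\begin{question}
Is $B_d=d+d^{o(1)}$? Is $C_d=O(d^3)$?
\end{question}

\subsection{Balanced sets}

The polynomials of \cite{CST,DH} map an interval of integers into itself and are found with Minkowski's theorem. Ours have only rational roots, with many different denominators. Given a finite set $A$ of positive rationals, let
\[
    H_A(x):=\prod_{a\in A}(x^2-a^2).
\]
We call $A$ \emph{balanced} on a set $\B$ of nonzero integers if $H_A$ is a nonzero constant on $\B$. In that case a scalar multiple of $xH_A(x)$ sends each of its roots to $0$ and fixes each point of $\B$, so it has $|\B|$ more rational preperiodic points than its degree.

We take $\B$ to be the set of square roots of $1$ modulo an integer $M$ with many prime factors, and we find a balanced set whose size is polynomial in $M$. Being balanced is a condition on signs and on $p$-adic valuations for all primes $p$. We begin with a random set that is nearly balanced because it is nearly invariant under translation by integers. We then correct the large primes one at a time, from the largest down. Finally we correct the small primes and the signs using \emph{switches}, planted in the set in advance, each of which changes the value of $H_A$ at one pair $\pm b\in\B$ relative to all the others.

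Several ingredients have precedents. Our switches are built from the switching components of discrete tomography, and we find these by the pigeonhole argument familiar from the Prouhet--Tarry--Escott problem; compare Alpers and Larman \cite{AL}. Reserving such configurations to remove the error left by an approximate construction is the absorbing method of combinatorics \cite{RRS}. A modulus with many prime factors produces a gain of the shape $\exp(c\log d/\log\log d)$ here for the same reason as in Erd\H{o}s's construction for unit distances \cite{erdos}.

The cubic bounds for common preperiodic points have a much simpler source. In \cite{DH} a finite invariant set is pulled back by one iterate. For an odd polynomial plus a constant, it can be pulled back by two.

\begin{prop}\label{prop odd}
Let $P\in\CC[x]$ be an odd polynomial of degree $D\ge3$, and let $T\subset\CC$ be a nonempty finite set with $T=-T$ and $P(T+1)\subseteq T$. Then $f:=P+1$ satisfies
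\[
    D^2(|T|-1)+1\le\big|\preper(f,\CC)\cap\preper(-f,\CC)\big|<\infty.
\]
\end{prop}

\begin{example}\label{ex cubic}
The polynomial $P(x)=(x^3-13x)/6$ takes the values $-2,-3,-2,2$ at $x=1,2,3,4$. So we may take $T=\{-3,\dots,3\}$, and $C_3\ge55$. The bound recorded in \cite{DH} is $C_3\ge27$.
\end{example}

Section \ref{sec rational} constructs balanced sets. Section \ref{sec common} proves Proposition \ref{prop odd} and completes the proof of Theorem \ref{thm main}. Section \ref{sec examples} contains the explicit examples.

\section{Rational preperiodic points}\label{sec rational}

Throughout this section $k$ is a positive integer, and every statement is asserted for all sufficiently large $k$. Implied constants are absolute, and $o(1)$ refers to $k\to\infty$. The letter $p$ denotes a prime, fractions $r/s$ are in lowest terms with $s>0$, and $\|a\|$ is the distance from $a$ to the nearest integer. A \emph{run} is a finite arithmetic progression with difference $1$.

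\subsection{Square roots of unity and discrepancy}

Let $M$ be the product of the $k$ smallest primes exceeding $k^3$. By the prime number theorem these primes are less than $2k^3$, so
\begin{equation}\label{eq M}
    k^{3k}\le M\le(2k^3)^k\quad\text{and}\quad 2^k=M^{o(1)}.
\end{equation}
Let
\[
    \B:=\{b\in\ZZ:\ |b|<M/2,\ b^2\equiv1\bmod M\},
\]
and let $\B^+$ be the set of its positive elements. Then $\B=-\B$, $1\in\B$, and $|\B|=2^k$. For $b,b'\in\B$ put $g(b,b'):=\gcd(b+b',M)$.

\begin{lemma}\label{lem B}\
\begin{enumerate}
    \item The function $g$ is symmetric. For fixed $b$, the map $b'\mapsto g(b,b')$ is a bijection from $\B$ to the positive divisors of $M$, and $g(b,b)=1$.
    \item If $s,t\in\ZZ$ satisfy $2bs\equiv-t\bmod M$, then $g(b,b')$ divides $t+(b-b')s$.
    \item The sum $\delta:=\sum_{g\mid M,\,g>1}g^{-1/2}$ is at most $1/100$.
\end{enumerate}
\end{lemma}

\begin{proof}
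By the Chinese remainder theorem, an element of $\B$ amounts to a choice of sign modulo each prime $q\mid M$, and $g(b,b')$ is the product of the primes at which the signs of $b$ and $b'$ differ. This gives (1). For (2), note that $t+(b-b')s\equiv-(b+b')s\bmod M$. For (3), we have $\delta=\prod_{q\mid M}(1+q^{-1/2})-1\le\exp(k^{-1/2})-1$.
\end{proof}

Fix an integer $n$ with $M^{451}\le n\le M^{500}$; this will be the size of our balanced set. Define
\[
    L:=M^{50},\quad Z:=\Big\lfloor\sqrt{\frac n{ML}}\Big\rfloor,\quad Q:=M^6Z,\quad Y:=4LQ,\quad E:=\frac{M^2Q}{L^2},\quad R:=\frac{Z^2}{M^5}.
\]
Then
\begin{equation}\label{eq params}
    Z\ge M^{200}=L^4\quad\text{and}\quad MLZ^2\le n\le2MLZ^2.
\end{equation}
All of these parameters are at most $M^{500}$, so their logarithms are $M^{o(1)}$.

Let $A$ be a finite set of positive rationals disjoint from $\B$. For $b\in\B^+$ and an integer $t\ge1$, put
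\begin{align*}
    X_A(b,t)&:=\#\{r/s\in A\cup-A:\ |r-bs|=t\},\\
    w_A(b,p)&:=\sum_{r/s\in A}v_p\big((r-bs)(r+bs)\big)=\sum_{t\ge1}v_p(t)X_A(b,t).
\end{align*}
The difference $w_A(b,p)-v_p(H_A(b))$ does not depend on $b$. The \emph{discrepancy} of $A$ at $p$ is
\[
    D_p(A):=\max_{b\in\B^+}w_A(b,p)-\min_{b\in\B^+}w_A(b,p).
\]
It is subadditive on disjoint unions and is at most $\max_b w_A(b,p)$. By summing over the multiples of each power of $p$ one obtains
\begin{equation}\label{eq sums}
    \sum_{t\le y}v_p(t)\le\frac{2y}p,\qquad
    \sum_{t\le y}\frac{v_p(t)}t\le\frac{2(1+\log y)}p,\qquad
    \sum_{t\ge1}\frac{v_p(t)}{t^{3/2}}=\frac{\zeta(3/2)}{p^{3/2}-1}
\end{equation}
for $y\ge1$. The last expression is at most $3p^{-3/2}$ when $p\ge5$.

\subsection{Switches}

Let $b\in\B^+$ and $\rho\in\QQ^\times$. A \emph{switch of type $(b,\rho)$} is a pair $(V,U)$ of disjoint finite sets of positive nonintegral rationals with $|U|=|V|$ such that, for some $c\in\QQ^\times$ and all $b'\in\B^+$,
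\[
    \frac{H_U(b')}{H_V(b')}=\begin{cases}c\rho&\text{if }b'=b,\\ c&\text{if }b'\ne b.\end{cases}
\]
If $A$ contains $V$ and is disjoint from $U$, we \emph{apply} the switch by replacing $V$ with $U$. This does not change $|A|$. Our switches come from the following identity.

\begin{lemma}\label{lem identity}
For each $b\in\B^+$ there are an integer $1\le J<M^2$, signs $\ve_1,\dots,\ve_J$, distinct integers $0<\tau_1,\dots,\tau_J<M^2$, and integers $\sigma_1,\dots,\sigma_J$ with $|\sigma_j|<M$, such that for every $b'\in\B\setminus\{b\}$ we have
\begin{equation}\label{eq identity}
    \prod_{j=1}^J\big(\tau_j+(b-b')(y+\sigma_j)\big)^{\ve_j}=(b-b')y\qquad\text{in }\QQ(y).
\end{equation}
\end{lemma}

\begin{proof}
Let $N:=M^2$. For $1\le t\le N$ choose $1\le s_t\le M$ with $2bs_t\equiv-t\bmod M$. For $b'\in\B\setminus\{b\}$ put $\pi_{b'}(t):=t+(b-b')s_t$. The values of $\pi_{b'}$ lie in an interval of length $2N$, and by Lemma \ref{lem B}(2) they are multiples of $g(b,b')$. So there are at most $3N/g(b,b')$ of them.

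The number of multisets of size at most $N$ drawn from a set of size $u$ is
\[
    \binom{N+u}u=\sum_{i\ge0}\binom Ni\binom ui\le\sum_{i\ge0}\frac{(Nu)^i}{i!^2}\le\exp(2\sqrt{Nu}).
\]
Hence, as $I$ ranges over the subsets of $\{1,\dots,N\}$, the family of multisets $(\pi_{b'}(I))_{b'\ne b}$ takes at most $\exp(2\sqrt3\,\delta N)<2^N$ values. Two different subsets $I_+,I_-$ therefore give the same family. After deleting their common elements we may assume that they are disjoint. After interchanging them if necessary, we may assume that the least element $t_0$ of their union lies in $I_-$.

Let $t_1,\dots,t_J$ be the other elements of the union. Put $\ve_j:=\pm1$ according as $t_j\in I_\pm$, and put $\tau_j:=t_j-t_0$ and $\sigma_j:=s_{t_j}-s_{t_0}$. For each $b'\ne b$, the product of $(b-b')y+\pi_{b'}(t)-\pi_{b'}(t_0)$ over $t\in I_+$ equals the same product over $t\in I_-$. The factor with $t=t_0$ is $(b-b')y$, and \eqref{eq identity} follows.
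\end{proof}

Fix such data for each $b\in\B^+$, and write
\[
    a_j(y):=b+\frac{\tau_j}{y+\sigma_j}.
\]

\begin{lemma}\label{lem switch}
Let $b\in\B^+$, and let $x\ge2M^3$ and $|\rho|\ge4M^2$ be rational. The $2J$ numbers $a_j(x)$, $a_j(\rho x)$ are positive and lie within $1/2$ of $b$, and their distances to $\ZZ$ are distinct elements of $(0,1/2)$. The sets
\[
    U:=\{a_j(x):\ve_j=1\}\cup\{a_j(\rho x):\ve_j=-1\},\qquad
    V:=\{a_j(x):\ve_j=-1\}\cup\{a_j(\rho x):\ve_j=1\}
\]
form a switch $(V,U)$ of type $(b,\rho)$.
\end{lemma}

\begin{proof}
For $y\in\{x,\rho x\}$ we have $0<\tau_j/|y+\sigma_j|<1/2$, so $\|a_j(y)\|=\tau_j/|y+\sigma_j|$. If $\|a_i(y)\|=\|a_j(y)\|$ with $i\ne j$, then $y(\tau_i-\tau_j)=\tau_j\sigma_i-\tau_i\sigma_j$. This forces $|y|<2M^3$, which is false. Moreover,
\[
    \|a_i(\rho x)\|<\frac{2M^2}{|\rho|x}\le\frac1{2x}\le\|a_j(x)\|
\]
for all $i,j$. This proves the first assertion, and $|U|=|V|=J$.

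Put $K(y):=\prod_j(y+\sigma_j)^{\ve_j}$. By \eqref{eq identity} and the definition of $a_j$,
\[
    \prod_j(a_j(y)-b')^{\ve_j}=\frac{(b-b')y}{K(y)}\quad(b'\in\B\setminus\{b\}),\qquad
    \prod_j(a_j(y)-b)^{\ve_j}=\frac{\prod_j\tau_j^{\ve_j}}{K(y)}.
\]
Thus the rational function
\[
    F(z):=\prod_j\Big(\frac{a_j(x)-z}{a_j(\rho x)-z}\Big)^{\ve_j}
\]
equals $c_0:=K(\rho x)/(\rho K(x))$ on $\B\setminus\{b\}$ and equals $c_0\rho$ at $b$. Since $H_U(z)/H_V(z)=F(z)F(-z)$, the pair $(V,U)$ is a switch of type $(b,\rho)$ with $c=c_0^2$.
\end{proof}

We need many switches that do not interfere with one another. To select them we use a theorem of Haxell \cite{haxell}: if a graph has maximum degree at most $\Delta\ge1$, then any family of disjoint vertex sets, each of size at least $2\Delta$, has an independent transversal, that is, an independent set with one vertex in each member of the family.

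Let $\I:=\{-1\}\cup\{1,\dots,Z\}$. For $\ell\in\I$ put
\[
    \ell^*:=\max(1,\lfloor\ell/2\rfloor),\qquad \rho_\ell:=4M^2\,\frac{\ell}{\ell^*},\qquad N_\ell:=\Big\lceil\frac{Z^2}{M^4|\ell|}\Big\rceil.
\]
Note that $|\ell|/3\le\ell^*\le|\ell|$ and $N_\ell\le2Z^2/(M^4|\ell|)$.

\begin{lemma}\label{lem stock}
There is a family of switches, consisting of $N_\ell$ switches of type $(b,\rho_\ell)$ for each $(b,\ell)\in\B^+\times\I$, with the following properties. At most $Z^2$ numbers occur in the family. Each of them is less than $M$ and has denominator in $(Z,Q]$. No two occurrences have the same distance to $\ZZ$.
\end{lemma}

\begin{proof}
A \emph{candidate} is a quadruple $(b,\ell,\nu,\lambda)$, where $b\in\B^+$, $\ell\in\I$, $\lambda$ is a prime in $(Z,2Z]$, and $\nu$ is an integer with
\[
    \lambda\nmid\nu\quad\text{and}\quad 12M^3Z<|\ell|\nu\le24M^3Z.
\]
Put $x:=\ell^*\nu/\lambda$, so that $\rho_\ell x=4M^2\ell\nu/\lambda$. Each $y\in\{x,\rho_\ell x\}$ has the form $y=m/\lambda$, where $m$ is an integer with $\lambda\nmid m$ and $4M^3Z<|m|\le96M^5Z$. In particular $x\ge2M^3$, so Lemma \ref{lem switch} attaches a switch of type $(b,\rho_\ell)$ to the candidate. Since
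\[
    a_j(y)-b=\frac{\tau_j\lambda}{m+\sigma_j\lambda}
\]
and $\lambda\nmid m+\sigma_j\lambda$, the denominator of $a_j(y)$ is at least $(4M^3Z-2MZ)/M^2>Z$ and at most $96M^5Z+2MZ\le Q$.

Join two candidates by an edge if their switches contain numbers with the same distance to $\ZZ$. To bound the degree of this graph, fix $\theta$ and count the candidates whose switch contains a number $a_j(y)$ with $\|a_j(y)\|=\theta$. There are at most $2^kM^2$ choices for $(b,j)$, two choices for whether $y$ is $x$ or $\rho_\ell x$, and two choices for $y=-\sigma_j\pm\tau_j/\theta$. The number $y$ determines $\lambda$ and $m$. Then $\nu$ is a divisor of $m$, and $\nu$ determines $\ell^*$ or $\ell$, which leaves at most four choices for $\ell$. By the divisor bound, $m$ has at most $M^{o(1)}$ divisors. So at most $M^{2+o(1)}$ candidates are counted. A switch contains fewer than $2M^2$ numbers, and therefore the maximum degree is at most $M^5$.

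For each pair $(b,\ell)$ the number of candidates is $\gg(Z/\log Z)(M^3Z/|\ell|)$, which exceeds $2M^5N_\ell$. Choose $N_\ell$ disjoint sets of $2M^5$ candidates for each pair, and take an independent transversal of all these sets. The corresponding switches contain at most $2^k\cdot2M^2\sum_\ell N_\ell\le Z^2M^{-2+o(1)}$ numbers.
\end{proof}

We fix this family and call it the \emph{stock}.

\subsection{A nearly balanced set}

The next lemma places the stock inside a set with small discrepancy.

\begin{lemma}\label{lem pool}
There is a set $A_1$ of positive rationals with denominators in $(Z,Q]$ such that
\begin{enumerate}
    \item $V\subseteq A_1$ and $U\cap A_1=\emptyset$ for every switch $(V,U)$ in the stock;
    \item $n-4R\le|A_1|\le n-2R$;
    \item $D_p(A_1)\le2EY/p$ for all $p$, and $D_p(A_1)=0$ for $p>Y$;
    \item $A_1\cup-A_1$ is a union of at most $2n/L$ runs.
\end{enumerate}
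\end{lemma}

\begin{proof}
For each rational $\theta\in(0,1/2)$ with denominator in $(Z,Q]$, let $L_\theta:=L+\xi_\theta+\xi'_\theta$, where all the $\xi_\theta,\xi'_\theta$ are independent and uniformly distributed on $[0,L]$. Put
\[
    O_\theta:=\{a>0:\ \|a\|=\theta,\ a\le L_\theta\}.
\]
Then $L\le|O_\theta|\le7L$, and $O_\theta\cup-O_\theta$ is a union of two runs.

We first choose a nonrandom set $\Theta$ of such $\theta$. Start with the numbers $\|a\|$, where $a$ belongs to the set $V$ of a switch in the stock. These contribute at most $7LZ^2\le n-3R$ to $\sum_{\theta\in\Theta}\mathbb E|O_\theta|$. Add further $\theta$ one at a time, avoiding the numbers $\|a\|$ where $a$ belongs to the set $U$ of a switch in the stock, until
\[
    n-3R-7L\le\sum_{\theta\in\Theta}\mathbb E|O_\theta|\le n-3R.
\]
This is possible because there are $\gg Q^2/\log Q$ values of $\theta$ with prime denominator in $(Q/2,Q]$, and this exceeds $n/L+Z^2$ by \eqref{eq params}. Note that $|\Theta|\le n/L$.

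Let $A_1:=\bigcup_{\theta\in\Theta}O_\theta$. Properties (1) and (4) always hold. The variance of $|A_1|$ is at most $49L^2|\Theta|\le49Ln=o(R^2)$, and $L=o(R)$. So (2) holds with probability $1-o(1)$ by Chebyshev's inequality.

For (3), observe that the rationals $r/s$ with $|r-bs|=t$ are the numbers $b\pm t/s$ with $\gcd(s,t)=1$. Let $\Sigma_t$ be the set of $s\ge 1$ with $\gcd(s,t)=1$ and $\|t/s\|\in\Theta$. This set is contained in $(Z,Q]$ and does not depend on $b$. We have
\begin{equation}\label{eq X}
    X_{A_1}(b,t)=\sum_{s\in\Sigma_t}\Big(\mathbf 1\big[\,|t/s+b|\le L_{\|t/s\|}\big]+\mathbf 1\big[\,|t/s-b|\le L_{\|t/s\|}\big]\Big).
\end{equation}
This vanishes for $t>Y$, since $Q(3L+M)\le Y$. The summands are independent, because $\|t/s\|$ has denominator $s$.

Let $W(y)$ be the probability that $L_\theta\ge|y|$. The density of $L_\theta$ is triangular with slopes $\pm L^{-2}$, and $W=1$ near $0$. So $W$ is differentiable and $W'$ is Lipschitz with constant $L^{-2}$. Hence
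\[
    |W(y+b)+W(y-b)-2W(y)|\le\frac{b^2}{L^2}\le\frac{M^2}{4L^2}.
\]
It follows that the expectation of \eqref{eq X} is within $E/4$ of $2\sum_{s\in\Sigma_t}W(t/s)$, which does not depend on $b$. The sum \eqref{eq X} has at most $Q$ terms, each in $[0,2]$. By Hoeffding's inequality \cite{hoeffding}, the probability that it differs from its expectation by more than $E/4$ is at most
\[
    2\exp\Big(-\frac{E^2}{32Q}\Big)\le2\exp\Big(-\frac{M^4}{32}\Big),
\]
where we used $Q\ge L^4$. There are at most $2^kY$ pairs $(b,t)$ with $t\le Y$. Thus, with probability $1-o(1)$,
\[
    |X_{A_1}(b,t)-X_{A_1}(b',t)|\le E\qquad\text{for all }b,b'\in\B^+\text{ and all }t.
\]
Now (3) follows from the first inequality in \eqref{eq sums}.
\end{proof}

\subsection{Correcting the large primes}

The stock will deal with the primes up to $Z$. The larger primes are corrected by adding points.

\begin{lemma}\label{lem large}
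There is a set $A_2$ of at most $R$ positive rationals, with denominators in $(1,Z/(2M)]$, such that $D_p(A_1\cup A_2)=0$ for all $p>Z$ and $D_p(A_2)\le R/p$ for all $p$.
\end{lemma}

\begin{proof}
For real $t>0$ put $h(t):=4E(Y/t)^{3/2}$. Then $h(Z)=32Z/M^8$, and $h(t)\ge4E\ge8$ for $t\le Y$. For $b\in\B^+$ and $Z<p\le Y$ let
\[
    \C(b,p):=\Big\{b+\frac ps:\ 1<s\le Mh(p),\ \ 2bs\equiv-p\bmod M\Big\}.
\]
This set has at least $h(p)-2\ge\frac34h(p)$ elements. Each is a fraction $r/s$ in lowest terms with $r=p+bs$ and $s\le Mh(Z)\le Z/(2M)$. Consequently, for every $b'\in\B$,
\begin{equation}\label{eq range}
    \frac p2\le r-b's=p+(b-b')s\le\frac{3p}2.
\end{equation}
For $b'=b$ this integer is $p$. For $b'\ne b$, Lemma \ref{lem B} shows that it has the form $gu$ with $g=g(b,b')>1$ and $u\in\ZZ$. As $u<p$ and $g\le M<p$, all of its prime factors are then smaller than $p$. In particular the sets $\C(b,p)$ are pairwise disjoint. Adding an element of $\C(b,p)$ to a set $A$ raises $w_A(b,p)$ by one, does not change $w_A(b',p)$ for $b'\in\B^+\setminus\{b\}$, and does not change $w_A$ at any larger prime.

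We next bound the effect of these points on smaller primes. Fix $b'\in\B$ and $u\ge1$. We claim that
\begin{equation}\label{eq load}
    \#\Big\{r/s\in\bigcup_{b\ne b'}\bigcup_p\C(b,p):\ r-b's=g(b,b')u\Big\}\le4\delta h(u),
\end{equation}
where $b$ is the element for which $r/s\in\C(b,p)$. Indeed, fix a divisor $g>1$ of $M$. By Lemma \ref{lem B}(1) it determines $b$. A fraction with $r-b's=gu$ is determined by $s$. By \eqref{eq range} we have $2gu/3\le p\le Y$, so $s\le Mh(2gu/3)$ and $h(2gu/3)\ge1$. Since $r\equiv-bs\bmod M$, we also have $(b+b')s\equiv-gu\bmod M$. This determines $s$ modulo $M/g$, because $b+b'$ is prime to $M/g$. So the number of fractions with this value of $g$ is at most
\[
    gh(2gu/3)+1\le2gh(2gu/3)\le4g^{-1/2}h(u).
\]
Summing over $g$ proves \eqref{eq load}.

Now treat the primes $Z<p\le Y$ in decreasing order, starting from the set $A_1$. On reaching $p$ we have a set $A=A_1\cup A'$, where $A'$ is contained in the union of the sets $\C(b,p')$ with $p'>p$. Let $b'\in\B^+$. Since $p$ divides neither $M$ nor any $p'$, we may apply \eqref{eq load} to $b'$ and to $-b'$ and use \eqref{eq sums} to get
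\[
    w_{A'}(b',p)\le8\delta\sum_{u\ge1}v_p(u)h(u)\le24\delta h(p).
\]
Also $D_p(A_1)\le2EY/p\le h(p)/2$. Therefore
\[
    D_p(A)\le\big(\tfrac12+\tfrac{24}{100}\big)h(p)\le\tfrac34h(p).
\]
So for each $b\in\B^+$ we can add $\max_{b'}w_A(b',p)-w_A(b,p)$ elements of $\C(b,p)$. This makes the discrepancy at $p$ zero and does not affect larger primes. Let $A_2$ be the set of all points added. Then $D_p(A_1\cup A_2)=0$ for all $p>Z$.

It remains to estimate $A_2$. Given $b'\in\B$ and $t$, a fraction $r/s\in A_2$ with $r-b's=t$ is determined by $s$. By \eqref{eq range} it can exist only if $Z/2\le t\le3Y/2$, and then $s\le Mh(2t/3)$. Thus for $b\in\B^+$ the function $X_{A_2}(b,\cdot)$ is supported on $[Z/2,3Y/2]$, where
\[
    X_{A_2}(b,t)\le2Mh(2t/3)\ll M^{-7}Z^{5/2}t^{-3/2}.
\]
Summing over $t$ gives $|A_2|\ll Z^2/M^7$. The second inequality in \eqref{eq sums} gives $w_{A_2}(b,p)\ll Z^2\log Y/(M^7p)$. These quantities are at most $R$ and $R/p$, respectively.
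\end{proof}

\begin{remark}
Lemma \ref{lem large} needs, for each $b$, fractions with $r-bs=p$ for which no other $r-b's$ has a larger prime factor. If $\B$ were an interval with $b$ in its middle, this would call for a long string of composite numbers in an arithmetic progression. (Gaps between primes also govern the degree bounds of von zur Gathen and Roche \cite{GR} for polynomials taking two values on an interval.) The congruences of Lemma \ref{lem B} avoid this difficulty, but they limit $|\B|$ to $M^{O(1/\log\log M)}$. This is why our argument stops short of a power of $d$.
\end{remark}

\subsection{Main result}

We can now assemble a balanced set of the prescribed size.

\begin{thm}\label{thm balanced}
Let $k$ be sufficiently large and let $n$ be an integer with $M^{451}\le n\le M^{500}$. There is a set $A$ of $n$ positive rationals that is balanced on $\B$. Moreover,
\[
    S:=A\cup(-A)\cup\B\cup\{0\}
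\]
contains every integer in $[-L,L]$ and is a union of at most $3n/L$ runs.
\end{thm}

\begin{proof}
We first adjust the cardinality. Choose $\lceil16R/Z\rceil$ primes in $(Z/(2M),Z/M]$. There are at least $4R$ fractions $r/s$ with $s$ one of these primes and $1\le r\le Z/2$. We have $n-4R\le|A_1\cup A_2|\le n-R$ and $L\le R$. So we can form a set $A_3$, consisting of $\{1,\dots,L\}\setminus\B$ and some of these fractions, for which
\[
    A_0:=A_1\cup A_2\cup A_3
\]
has exactly $n$ elements. The three sets are disjoint, as one sees from their denominators. For the same reason, every switch in the stock can be applied to $A_0$.

Every $r/s\in A_3$ satisfies $|r\pm bs|\le Z$ for all $b\in\B$. Each denominator contributes at most $2$ to $X_{A_3}(b,t)$, so $X_{A_3}(b,t)\ll R/Z$. Hence $D_p(A_3)=0$ for $p>Z$, and $D_p(A_3)\ll R/p$ by \eqref{eq sums}. Since $2EY=8M^{14}Z^2/L\le R$, Lemmas \ref{lem pool} and \ref{lem large} now give
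\[
    D_p(A_0)=0\quad(p>Z),\qquad D_p(A_0)\ll R/p\quad(p\le Z).
\]
For $b\in\B^+$, let $e(b,p):=\max_{b'}w_{A_0}(b',p)-w_{A_0}(b,p)$, and let $\epsilon_b$ be the sign of $H_{A_0}(b)$. Then $0\le e(b,p)\ll R/p$, and
\begin{equation}\label{eq target}
    H_{A_0}(b)\cdot\epsilon_b\prod_{p\le Z}p^{e(b,p)}\quad\text{does not depend on }b.
\end{equation}

We realize these correction factors with switches. Each prime $p\le Z$ is the telescoping product of the ratios $\ell/\ell^*$, taken over the integers $\ell\ge2$ of the form $\lfloor p/2^i\rfloor$ with $i\ge0$. For $2\le\ell\le Z$ put
\[
    u(b,\ell):=\sum_{0\le i\le\log_2Z}\ \sum_{\substack{p\le Z\\ \lfloor p/2^i\rfloor=\ell}}e(b,p).
\]
The inner sum has at most $2^i$ terms, each with $p\ge2^i\ell$. Hence $u(b,\ell)\ll R(\log Z)/\ell$. Put $u(b,-1):=1$ if $\epsilon_b=-1$, and $u(b,-1):=0$ otherwise. Let $u$ be the maximum over $b$ of $\sum_{\ell\ne1}u(b,\ell)$, so that $u\ll R(\log Z)^2$. Finally, define $u(b,1)\ge0$ by $\sum_{\ell\in\I}u(b,\ell)=u$. With these choices,
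\[
    \prod_{\ell\in\I}\rho_\ell^{\,u(b,\ell)}=(4M^2)^u\,\epsilon_b\prod_{p\le Z}p^{e(b,p)}.
\]
For every $\ell\in\I$ we have $u(b,\ell)\ll R(\log Z)^2/|\ell|$, and therefore $u(b,\ell)\le N_\ell$.

For each $(b,\ell)$, apply $u(b,\ell)$ of the switches of type $(b,\rho_\ell)$ in the stock. No number occurs in two switches, so they can all be applied together. Call the resulting set $A$. It has $n$ elements, and $H_A(b)/H_{A_0}(b)$ is $\prod_\ell\rho_\ell^{u(b,\ell)}$ times a nonzero number independent of $b\in\B^+$. By \eqref{eq target}, $H_A$ is a nonzero constant on $\B^+$. Since $H_A$ is even, $A$ is balanced on $\B$.

The integers in $S$ are exactly those in $[-L,L]$, and they form one run. The rest of $S$ is obtained from $A_1\cup-A_1$ by adding or deleting at most $2(5R+Z^2)$ points. Each such step increases the number of runs needed by at most one. So $S$ is a union of at most $2n/L+1+10R+2Z^2\le3n/L$ runs.
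\end{proof}

\begin{thm}\label{thm refined}
For every sufficiently large $d$ there are an odd polynomial $P\in\QQ[x]$ of degree $d-1$ or $d$ and finite sets $T\subseteq S\subset\QQ$ with $T=-T$ such that
\begin{enumerate}
    \item $|S|\ge d+G(d)$ and $|T|-1\ge\big(1-\frac1{2G(d)}\big)d$;
    \item $P(S)\subseteq T$, and $T+i\subseteq S$ for all integers $0\le i\le G(d)+1$;
    \item the polynomial $x-2P(x)$ permutes $S$.
\end{enumerate}
In particular, $B_d\ge d+G(d)$.
\end{thm}

\begin{proof}
Let $n:=\lfloor(d-1)/2\rfloor$, and let $k$ be the largest integer with $(2k^3)^{451k}\le n$. For large $d$, \eqref{eq M} gives
\[
    M^{451}\le n<\big(2(k+1)^3\big)^{451(k+1)}\le k^{1500k}\le M^{500}.
\]
Also $\log d\sim1353\,k\log k$, so $k\sim\log d/(1353\log\log d)$. Since $(\log2)/1353>1/2000$, we have $2^k\ge G(d)+1$ for large $d$.

Take $A$ and $S$ from Theorem \ref{thm balanced}, and put
\[
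    P(x):=\frac{xH_A(x)}{H_A(1)},\qquad T:=\{y\in S:\ y+i\in S\text{ for all integers }|i|\le2^k\}.
\]
Then $P$ is odd of degree $2n+1\in\{d-1,d\}$, and $T=-T$ because $S=-S$. The polynomial $P$ fixes each element of $\B$ and vanishes on the rest of $S$. So $x-2P(x)$ sends each $b\in\B$ to $-b$ and fixes the rest of $S$, which proves (3). We have $P(S)=\B\cup\{0\}$, and this is contained in $T$ because $M/2+2^k\le L$. This proves (2).

Finally, $|S|=2n+1+2^k\ge d+G(d)$. Each run in $S$ has at most $2^{k+1}$ elements outside $T$, so
\[
    |T|-1\ge d-2^{k+1}\cdot\frac{3n}L\ge\Big(1-\frac{3\cdot2^k}L\Big)d.
\]
As $G(d)\le2^k\le M$ and $L=M^{50}$, this proves (1). Every point of $S$ is preperiodic for $P$, so $B_d\ge|S|$.
\end{proof}

\section{Common preperiodic points}\label{sec common}

We need two facts that were also used in \cite[Lem.~3.1 and Prop.~3.2]{DH}. The second rests on a theorem of Baker and DeMarco \cite[Thm.~1.2]{BD}: two complex rational functions of degree at least $2$ with infinitely many common preperiodic points have the same preperiodic points.

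\begin{lemma}\label{lem DH}
Let $h\in\CC[x]$ have degree $D\ge2$.
\begin{enumerate}
    \item If $T\subset\CC$ is finite, then $|h^{-1}(T)|\ge D(|T|-1)+1$.
    \item If $c\in\CC^\times$, then $\preper(h,\CC)\cap\preper(h+c,\CC)$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Counted with multiplicity, $T$ has $D|T|$ preimages. Disregarding multiplicity lowers this count by at most $\deg h'=D-1$, which proves (1). If the intersection in (2) were infinite, then $h$ and $h+c$ would have the same set $\Pi$ of preperiodic points. Both polynomials map $\Pi$ onto itself, so $\Pi=h(\Pi)+c=\Pi+c$. This is impossible, because $\Pi$ is nonempty and bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop odd}]
Put $g:=-f=-P-1$. Since $P$ is odd,
\begin{equation}\label{eq second}
    g^2(x)=-P(-f(x))-1=P(f(x))-1=f^2(x)-2.
\end{equation}
A polynomial has the same preperiodic points as its second iterate. So the intersection is finite, by Lemma \ref{lem DH}(2) applied to $f^2$.

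By hypothesis $f$ maps $T+1$ into itself. Likewise $g$ maps $T-1=-(T+1)$ into itself, since $g(-y)=P(y)-1\in T-1$ for $y\in T+1$. If $f^2(x)\in T+1$, then $g^2(x)\in T-1$ by \eqref{eq second}, so $x$ is preperiodic for both $f$ and $g$. By Lemma \ref{lem DH}(1) applied to $f^2$, there are at least $D^2(|T|-1)+1$ such $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Take $P$, $S$, and $T$ from Theorem \ref{thm refined}. Put $f_d:=P+1$ and $D:=\deg P\ge d-1$. Let $0\le i\le G(d)$ be an integer. The polynomial $f_d+i$ maps $P^{-1}(T)$ into $T+i+1\subseteq S$, and $S\subseteq P^{-1}(T)$. So every point of $P^{-1}(T)$ is preperiodic for $f_d+i$. In particular this holds for every point of $S$, which proves (1).

By Lemma \ref{lem DH}(1),
\[
    |P^{-1}(T)|\ge D(|T|-1)\ge\Big(1-\frac1{G(d)}\Big)d^2
\]
for large $d$. Together with Lemma \ref{lem DH}(2), this proves (2).

Since $P(T+1)\subseteq P(S)\subseteq T$, Proposition \ref{prop odd} applies. It gives (3), because $D^2(|T|-1)\ge(1-1/G(d))d^3$ for large $d$. Lastly, every point of $S$ is periodic for $x-2P(x)$.
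\end{proof}

\section{Explicit examples}\label{sec examples}

Proposition \ref{prop odd} also applies to the explicit polynomials of Doyle and Hyde. For odd $d=2m+1\ge3$, let
\[
    s_d(x):=\sum_{j=0}^m(-1)^{m-j}\binom{x+j}{2j+1},\qquad r_d(x):=s_d\Big(x-\frac{d+7}2\Big)-x+d+6.
\]
The polynomial $s_d$ is odd of degree $d$. By \cite[Thm.~4.4 and Prop.~4.5]{DH}, $r_d$ maps $\{1,\dots,d+6\}$ into $\{1,\dots,d+4\}$.

\begin{thm}\label{thm explicit}
Let $d\ge3$ be odd, and let $f(x):=s_d(x)-x+1$. Then
\[
    d^3+3d^2+1\le\big|\preper(f,\CC)\cap\preper(-f,\CC)\big|<\infty.
\]
\end{thm}

\begin{proof}
The polynomial
\[
    P(x):=s_d(x)-x=r_d\Big(x+\frac{d+7}2\Big)-\frac{d+5}2
\]
is odd of degree $d$. It maps the integers of absolute value at most $(d+5)/2$ into the set $T$ of integers of absolute value at most $(d+3)/2$. Thus $P(T+1)\subseteq T$. Since $|T|=d+4$, the theorem follows from Proposition \ref{prop odd}.
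\end{proof}

This proves Corollary \ref{cor bounds}(2) for odd $d$. For even $d\ge4$ we have
\[
    C_d\ge C_{d-1}\ge(d-1)^3+3(d-1)^2+1=d^3-3d+3.
\]

The case $d=3$ of Theorem \ref{thm explicit} is Example \ref{ex cubic}. In degree $5$ one can do better with $P(x)=(x^5-45x^3+404x)/120$, which is obtained by centering the quintic in \cite[Table~2]{DH}. Its values at $1,\dots,6$ are $3,4,2,-2,-4,4$, so Proposition \ref{prop odd} applies with $T=\{-5,\dots,5\}$. Table \ref{table} compares our bounds with those found by computation in \cite[Table~3]{DH}. Because $C_d$ is nondecreasing, the entries of that table for even $4\le d\le14$ are improved as well.

\begin{table}[ht]
    \centering
    \begin{tabular}{|c|ccccccc|}
        \hline
        $d$ & 3 & 5 & 7 & 9 & 11 & 13 & 15\\ \hline
        \cite{DH} & 27 & 60 & 84 & 162 & 198 & 260 & 330\\
        this paper & 55 & 251 & 491 & 973 & 1695 & 2705 & 4051\\ \hline
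    \end{tabular}
    \medskip
    \caption{Lower bounds for $C_d$.}
    \label{table}
\end{table}

\end{document}
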